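# Short path length corrections to radiative energy loss at all formation times

Claude

*Autonomous unpublished manuscript*

## Abstract

Jet quenching in small collision systems calls for an energy loss formula that holds when a parton scatters within a Debye length $1/\mu$ of its production point. The existing short path length correction to the DGLV formula assumes gluon formation times much longer than $1/\mu$. It breaks color triviality and grows like $-E\ln E$ with the parton energy. We remove the assumption and obtain the first order in opacity spectrum in closed form for every separation distance and formation time, with quark and gluon masses, at leading eikonal order. We find that the existing correction is cancelled identically by two double Born diagrams that vanish for distant scattering centres. Color triviality holds to all orders in opacity. The correction that remains is bounded uniformly in $E$, and a sum rule gives its high energy limit. For $\mu L\gg1$ this limit is $-(C_R\alpha_s\mu L/2\lambda_g)[\ln\mu L+O(1)]$. We also extend the spectrum to finite momentum fraction.

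# 1 Introduction

## 1.1 Motivation

Evidence for parton energy loss now extends to oxygen–oxygen collisions [1], where the path length $L$ is only a few Debye lengths. The opacity expansion of Gyulassy, Lévai and Vitev [2], extended to massive quarks by Djordjevic and Gyulassy (DGLV) [3], is a natural tool for such thin media. It assumes, however, that two lengths are large compared to $1/\mu$: the distance from production to scattering, and the formation time of the radiated gluon.

Kolbé [4], and Kolbé and Horowitz [5], relaxed the first assumption while keeping the second. Here we remove both.

## 1.2 Relevant Concepts and Current Problems

### The short path length correction

The correction of [4,5] vanishes when the large formation time limit is taken strictly, as [4] observed. When its phases are kept and it is integrated over the usual phase space, it is negative, grows like $E\ln E$, and can exceed the DGLV term at $E\sim100$ GeV. It also breaks *color triviality*, the property that the spectrum depends on the parent's color only through an overall Casimir $C_R$.

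### The large formation time problem

Faraday, Grindrod and Horowitz [6] showed that the radiation responsible for these effects violates the large formation time assumption, and [6,7] call for a derivation without it. Current phenomenology keeps the correction and cuts short formation times out of the phase space [8]. Van den Berg and Kolbé [9] relaxed the analogous assumption for momentum broadening and left the radiative case open.

### Other energy loss formalisms

Our method is to order the interactions along the beam axis, as in the light-cone formulation of Zakharov [10] and Wiedemann [11], while keeping the longitudinal extent of the potential. The Wilson line argument for color triviality comes from that literature.

Formation times of order $1/\mu$ have been treated in an infinite thermal medium by Ghiglieri, Moore and Teaney [12]. Radiation in glasma domains of finite length was studied in [13]. Finite momentum fraction [14,15] and first subeikonal corrections [16,17] are known in the opacity expansion for large separation distances.

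# 2 Formalism and Setup

## 2.1 Notation and Conventions

A parton of energy $E$, mass $M$ and color representation $R$ is produced at the origin. A static scattering centre at longitudinal distance $z\ge0$ transfers transverse momentum $\mathbf q$. The radiated gluon has energy $\omega=xE$, mass $m_g>0$ and transverse momentum $\mathbf k$. We write

$$
\mathbf p=\mathbf k-\mathbf q,\qquad \mu_1^2=\mu^2+\mathbf q^2,\qquad \chi^2=m_g^2+x^2M^2,
$$

$$
\mathbf f_k=\frac{\mathbf k}{\mathbf k^2+\chi^2},\qquad \Omega_k=\frac{\mathbf k^2+\chi^2}{2\omega},\qquad \mathbf D=\mathbf f_k-\mathbf f_p,\qquad \delta=\Omega_k-\Omega_p. \tag{2.1}
$$

In the notation of [3–5], $\Omega_k=\omega_0+\tilde\omega_m$, $\Omega_p=\omega_1+\tilde\omega_m$ and $z=\Delta z$. The letters $a$ and $c$ denote the parent's generators for the exchanged and the radiated gluon, with repeated letters summed:

$$
aa=C_R,\qquad aca=(C_R-C_A/2)\,c. \tag{2.2}
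$$

## 2.2 Assumptions

We keep the eikonal, soft gluon and collinear approximations of [3–5], and the average over a large transverse area. With $P$ the final momentum of the parent, the propagator denominators are

$$
\begin{aligned}
(P-q)^2-M^2&\approx2E\,q^z,\\
(P+k-q)^2-M^2&\approx2E\,(q^z+\Omega_k),\\
(k-q)^2-m_g^2&\approx2\omega\,(q^z+\delta).
\end{aligned}\tag{2.3}
$$

These forms require $\mu_1,\Omega_k,\Omega_p\ll\omega\ll E$. Together with the eikonal vertices they define what we call leading eikonal order.

**We assume nothing about $\mu_1z$, $\Omega_k/\mu_1$ or $\Omega_p/\mu_1$.** Short formation times are compatible with collinearity, since they occupy the window $\sqrt{2\omega\mu_1}\lesssim|\mathbf k|\ll\omega$.

## 2.3 Formalism

The Gyulassy–Wang potential [18] has a normalized longitudinal profile $h$:

$$
\int\frac{dq^z}{2\pi}\frac{4\pi\alpha_s\,e^{iq^zs}}{(q^z)^2+\mu_1^2}=\frac{4\pi\alpha_s}{\mu_1^2}\,h(s),\qquad h(s)=\frac{\mu_1}{2}e^{-\mu_1|s|}. \tag{2.4}
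$$

Each denominator in (2.3) is linear in $q^z$, so each propagator Fourier transforms to a step function times a phase. The Feynman diagrams are therefore the Dyson series of an evolution in the longitudinal position $s$.

Let $U$ be the color amplitude of the parent alone, and $\boldsymbol\psi^c$ that of the parent with a gluon. Let $\mathcal A^a(\mathbf q,s)$ be the medium field and $\mathcal A_0^a(s)$ its value on the parent's trajectory. Then

$$
\begin{aligned}
i\partial_sU&=\mathcal A_0^a\,a\,U,\\
i\partial_s\boldsymbol\psi^c(\mathbf k)&=(\Omega_k+\mathcal A_0^a\,a)\boldsymbol\psi^c(\mathbf k)+\int\!\frac{d^2\mathbf q}{(2\pi)^2}\mathcal A^a(\mathbf q,s)(T_A^a)_{cc'}\boldsymbol\psi^{c'}(\mathbf k-\mathbf q)+\Omega_k\mathbf f_k\,c\,U,
\end{aligned}\tag{2.5}
$$

with $U(0)=1$ and $\boldsymbol\psi(0)=0$. The amplitude is $\mathcal M=\lim_{s\to\infty}e^{i\Omega_ks}\boldsymbol\psi$, with the emission vertex switched off adiabatically. We have removed common factors, so that the vacuum amplitude is $\mathcal M_0=\mathbf f_kc$.

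The impact parameter average sets the two momentum transfers equal in $|\mathcal M_1|^2$ and opposite in $\mathcal M_2$. The potentials and target color trace combine into the gluon opacity $L/\lambda_g$, as in [3]. For a normalized distribution $\rho(z)$ of centres,

$$
\Delta E=\frac{C_R\alpha_sL}{\pi\lambda_g}\int_0^E d\omega\int\frac{d^2\mathbf q}{\pi}\frac{\mu^2}{\mu_1^4}\int\frac{d^2\mathbf k}{\pi}\int dz\,\rho(z)\,S, \tag{2.6}
$$

$$
S=\frac{\mathrm{Tr}\big(\mathcal M_1^\dagger\mathcal M_1+2\,\mathrm{Re}\,\mathcal M_0^\dagger\mathcal M_2\big)}{d_RC_RC_A}.
$$

The DGLV result corresponds to

$$
S_{\rm DGLV}=-2\,\mathbf f_p\cdot\mathbf D\,(1-\cos\Omega_pz). \tag{2.7}
$$

# 3 Derivation of Energy Loss Formula

We give the amplitudes and their sum here, with details in Appendices A and B. Every diagram is built from two functions:

$$
H_\nu=\int_0^\infty dt\,h(t-z)e^{i\nu t},\qquad
J(\alpha,\sigma)=\int_0^\infty dt\int_0^\infty d\tau\,h(t-z)\,h(t+\tau-z)\,e^{i\alpha\tau+i\sigma t}. \tag{3.1}
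$$

Here $t$ is the position of the first exchange and $t+\tau$ that of the second. With $\varepsilon=e^{-\mu_1z}$, the integrals are

$$
H_\nu=\frac{\mu_1^2\,e^{i\nu z}}{\mu_1^2+\nu^2}-\frac{\mu_1\,\varepsilon}{2(\mu_1+i\nu)}, \tag{3.2}
$$

$$
J(\alpha,\sigma)=\frac{\mu_1^3}{2(\mu_1^2+\alpha^2)}\left[\frac{e^{i\sigma z}-\varepsilon\,e^{i\alpha z}}{\mu_1+i(\sigma-\alpha)}+\frac{i(\sigma+2\alpha)\,e^{i\sigma z}}{4\mu_1^2+\sigma^2}\right]+\frac{\mu_1^2\,\varepsilon^2}{4(\mu_1+i\alpha)(2\mu_1+i\sigma)}. \tag{3.3}
$$

We label diagrams as in [3] and abbreviate $\Omega\equiv\Omega_k$. The single Born amplitudes are

$$
\begin{aligned}
i\mathcal M_{1,1,0}&=ca\;\mathbf f_k\,H_\Omega,\\
i\mathcal M_{1,0,0}&=ac\;\mathbf f_k\,(H_0-H_\Omega),\\
i\mathcal M_{1,0,1}&=[c,a]\;\mathbf f_p\,(H_\delta-H_\Omega).
\end{aligned}\tag{3.4}
$$

The double Born amplitudes, with symmetry factors included, are

$$
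\begin{aligned}
-\mathcal M_{2,2,0}&=caa\;\mathbf f_k\,J(\Omega,\Omega),\\
-\mathcal M_{2,1,0}&=aca\;\mathbf f_k\,[J(0,\Omega)-J(\Omega,\Omega)],\\
-\mathcal M_{2,0,0}&=aac\;\mathbf f_k\,[J(0,0)-J(0,\Omega)],\\
-\mathcal M_{2,1,1}&=[c,a]a\;\mathbf f_p\,[J(\delta,\Omega)-J(\Omega,\Omega)],\\
-\mathcal M_{2,0,1}-\mathcal M_{2,0,2}&=a[c,a]\;\mathbf f_p\,[J(0,\delta)-J(0,\Omega)+J(\delta,\delta)-J(\delta,\Omega)],\\
-\mathcal M_{2,0,3}&=[[c,a],a]\;\mathbf f_k\,[J(\delta,0)-J(\delta,\Omega)].
\end{aligned}\tag{3.5}
$$

Summing and taking the color traces gives our main formula:

$$
\boxed{\,S=\big|\mathbf D\,H_\Omega+\mathbf f_p\,H_\delta\big|^2-\mathbf f_k^2\,|H_\delta|^2+2\,\mathbf f_k\cdot\mathbf D\;\mathrm{Re}\big[J(\delta,\Omega)-J(\Omega,\Omega)\big]\,} \tag{3.6}
$$

Equations (2.6), (3.2), (3.3) and (3.6) give the energy loss for all separation distances and formation times. The kernel $S$ is elementary and contains no color factor.

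### Large formation times and the earlier correction

To compare with [4,5], neglect the frequencies relative to $\mu_1$ in the rational prefactors and keep every phase:

$$
H_\nu\to e^{i\nu z}-\frac\varepsilon2,\qquad J(\alpha,\sigma)\to\frac12e^{i\sigma z}-\frac\varepsilon2e^{i\alpha z}+\frac{\varepsilon^2}8. \tag{3.7}
$$

The amplitudes (3.4) then reduce to those of [4,5]. The first two terms of (3.6) become

$$
S_{\rm DGLV}-\varepsilon\,\mathbf f_k\cdot\mathbf D\,(\cos\Omega z-\cos\delta z),
$$

and the last becomes $+\varepsilon\,\mathbf f_k\cdot\mathbf D\,(\cos\Omega z-\cos\delta z)$. Hence

$$
S\to S_{\rm DGLV}\qquad\text{for every }z. \tag{3.8}
$$

Equation (II.7) of [5] has instead $S_{\rm DGLV}+S_{\rm KH}$, where

$$
S_{\rm KH}=\frac\varepsilon2\left\{\mathbf f_k^2\Big(1-\frac{2C_R}{C_A}\Big)(1-\cos\Omega z)+\mathbf f_k\cdot\mathbf f_p\,(\cos\Omega z-\cos\delta z)\right\}. \tag{3.9}
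$$

The difference is accounted for by $\mathcal M_{2,1,0}$ and $\mathcal M_{2,1,1}$, in which the gluon is emitted between the two exchanges. These diagrams vanish in DGLV and are assigned no correction in [4,5]. Under (3.7), however,

$$
\mathcal M_{2,1,0}\to\frac\varepsilon2\Big(C_R-\frac{C_A}2\Big)c\,\mathbf f_k\,(1-e^{i\Omega z}),\qquad
\mathcal M_{2,1,1}\to\frac\varepsilon2\,\frac{C_A}2\,c\,\mathbf f_p\,(e^{i\delta z}-e^{i\Omega z}).
$$

Their interference with the vacuum amplitude is

$$
\frac{2\,\mathrm{Re}\,\mathrm{Tr}\,\mathcal M_0^\dagger(\mathcal M_{2,1,0}+\mathcal M_{2,1,1})}{d_RC_RC_A}\to-S_{\rm KH}. \tag{3.10}
$$

So the other diagrams in (3.4) and (3.5) reproduce the published formula exactly, and these two cancel its correction term by term.

For $\Omega,|\delta|\ll\mu_1$ the two diagrams are small, but $S_{\rm KH}$ is then equally small. This is the null result noted in [4]. The $E\ln E$ growth appears when one side of the cancellation is kept and integrated into the region $\Omega\gg\mu_1$.

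### Short formation times

For $\Omega\gg\mu_1$, both $H_\Omega$ and $J(\,\cdot\,,\Omega)$ are $O(\mu_1/\Omega)$, and

$$
S\to(\mathbf f_p^2-\mathbf f_k^2)\,|H_\delta|^2.
$$

This describes the broadening of a gluon that has already formed. At $\delta=0$ the weight is $(1-\varepsilon/2)^2$, which agrees with the broadening factor computed independently in [9].

### Color triviality to all orders in opacity

At any order in opacity each participating centre is struck twice. Its color trace $\mathrm{Tr}\,T_aT_b$ is symmetric, so the components of $\mathcal A^a$ may be treated as commuting numbers.

Then $U^\dagger cU=W_{cd}\,d$, where $d$ runs over the parent's generators and $W$ is the adjoint Wilson line. Substitute $\boldsymbol\psi^c=U\,d\,\boldsymbol\Psi_{cd}$ in (2.5). The parent's interaction drops out:

$$
i\partial_s\boldsymbol\Psi(\mathbf k)=\Omega_k\boldsymbol\Psi(\mathbf k)+\int\!\frac{d^2\mathbf q}{(2\pi)^2}\mathcal A^a(\mathbf q,s)\,T_A^a\,\boldsymbol\Psi(\mathbf k-\mathbf q)+\Omega_k\mathbf f_kW.
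$$

This equation does not involve $R$, and

$$
\frac1{d_R}\mathrm{Tr}\,\mathcal M^\dagger\mathcal M=\frac{C_R}{N_c^2-1}\sum_{c,d}|\boldsymbol\Psi_{cd}(s\to\infty)|^2. \tag{3.11}
$$

The argument uses neither the profile nor the positions of the centres. A term proportional to $C_R^2$, such as the one produced by (3.9), is therefore excluded at every order, even when potentials overlap each other or the production point.

### Finite momentum fraction

The same two functions give the spectrum without the soft approximation. Let daughters 1 and 2 have fractions $x$ and $1-x$, masses $m_i$ and Casimirs $C_i$. Let $\mathbf k$ now be their relative momentum, $\mathbf f_k$ the vacuum wave function including its helicity components, and

$$
\Omega_k=\frac{\mathbf k^2+(1-x)m_1^2+xm_2^2-x(1-x)M^2}{2x(1-x)E}.
$$

An exchange with daughter $i$ shifts $\mathbf k$ by $\mathbf u_1=(1-x)\mathbf q$ or $\mathbf u_2=-x\mathbf q$. Define

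$$
\begin{aligned}
\mathbf Y(r)&=\mathbf f_r\,[H_{\Omega_k-\Omega_r}-H_{\Omega_k}],\\
\mathbf P(r,r')&=\mathbf f_{r'}\,[J(\Omega_k-\Omega_r,\Omega_k-\Omega_{r'})-J(\Omega_k-\Omega_r,\Omega_k)],\\
\mathbf X_i&=\mathbf Y(k-u_i)-\mathbf Y(k),\\
\mathbf Z_{ij}&=\mathbf P(k-u_i,\,k-u_i+u_j)-\mathbf P(k-u_i,\,k-u_i)-\mathbf P(k,\,k+u_j)+\mathbf P(k,k).
\end{aligned}
$$

The first order spectrum is the vacuum spectrum with $|\mathbf f_k|^2$ replaced by $(L/\lambda_g)S_x$, averaged over $\mathbf q$ and $z$ as in (2.6). Appendix B.3 shows that

$$
S_x=\frac1{C_A}\sum_{i,j=1}^2C_{ij}\big[\mathbf X_i\cdot\mathbf X_j^*-2\,\mathrm{Re}\,\mathbf f_k^*\cdot\mathbf Z_{ij}\big], \tag{3.12}
$$

with $C_{ii}=C_i$ and $C_{12}=C_{21}=(C_R-C_1-C_2)/2$. In the rest of the paper we use the soft kernel (3.6), as in [3–5].

# 4 Results and Conclusions

## 4.1 Analytic Results

The following statements are proved in Appendix C.

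### A sum rule

At fixed $\chi$, $\mathbf q$ and $z$, with no kinematic limits,

$$
\int_0^\infty d\omega\int\frac{d^2\mathbf k}{\pi}\,S=\frac\pi2\,\mathbf q^2\,\ell(z), \tag{4.1}
$$

$$
\ell(z)=2\int_0^\infty dt\int_0^\infty d\tau\;h(t-z)\,h(t+\tau-z)\left[t-\frac\tau2\ln\Big(1+\frac t\tau\Big)\right]. \tag{4.2}
$$

For $S_{\rm DGLV}$ the same integral is $\frac\pi2\mathbf q^2z$. Short distances and short formation times therefore replace $z$ by an effective separation $\ell(z)$, which is independent of the masses. The bracket in (4.2) lies between $t/2$ and $t$, so the integral (4.1) is positive for every separation and every nonzero momentum transfer.

### Energy dependence

Let $\Delta E_{\rm corr}=\Delta E-\Delta E_{\rm DGLV}$. Take $\rho(z)=\hat\rho(z/L)/L$ with $\hat\rho$ bounded and of finite mean, which covers the brick and exponential profiles. Impose the limits used in [4,5],

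$$
|\mathbf k|\le2x(1-x)E,\qquad|\mathbf q|\le\sqrt{3E\mu}.
$$

Then for **all** $E$ and $L$,

$$
|\Delta E_{\rm corr}|\le C\,C_R\alpha_s\,\frac{L}{\lambda_g}\,\mu\,(1+\mu L)^{9/10}, \tag{4.3}
$$

where $C$ depends only on $m_g/\mu$, $M/\mu$ and $\hat\rho$. The correction also has a finite high energy limit:

$$
\lim_{E\to\infty}\Delta E_{\rm corr}=\frac{C_R\alpha_sL}{2\lambda_g}\left\{\int dz\,\rho(z)\int_0^\infty dq^2\,\frac{\mu^2q^2}{\mu_1^4}\,[\ell(z)-z]+\mu\,b\right\}. \tag{4.4}
$$

The number $b$ is the effect of the cut on $|\mathbf k|$. It is bounded uniformly in $L$, and it is zero if that cut is removed.

The DGLV energy loss grows logarithmically, $\Delta E_{\rm DGLV}\simeq(C_R\alpha_s\mu^2L^2/4\lambda_g)\ln(E/\mu)$ for massless partons [2]. By (4.3), the coefficient of $\ln E$ receives no correction at any path length.

### Path length dependence

For a uniform brick, (4.4) becomes

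$$
\lim_{E\to\infty}\Delta E_{\rm corr}=\frac{C_R\alpha_s\mu L}{2\lambda_g}\times
\begin{cases}
-\ln\mu L-\gamma_E+b+o(1),&\mu L\to\infty,\\[1mm]
\tfrac16\ln2+b+o(1),&\mu L\to0,
\end{cases}\tag{4.5}
$$

where $\gamma_E$ is Euler's constant. For $\rho=(2/L)e^{-2z/L}$, replace $\ln\mu L+\gamma_E$ by $\ln(\mu L/2)+1$.

The coefficient of $\ln\mu L$ is independent of the masses, the profile and the kinematic cut. With the parameters of [4] ($C_R=4/3$, $\alpha_s=0.3$, $\mu=0.5$ GeV, $L=4$ fm, $\lambda_g=1$ fm), the logarithmic term is about $-0.9$ GeV.

## 4.2 Discussion and Conclusion

The cancellation (3.10) has a simple origin. A potential that acts equally on the parent and the gluon only rotates their total color, and cannot change the radiation probability. Every term of $S$ must then contain the difference $\mathbf D=\mathbf f_k-\mathbf f_p$. Equation (3.6) vanishes at $\mathbf q=0$ as required, whereas (3.9) does not.

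Our results have three limitations.

- They hold at leading eikonal order for static centres. Explicit $\mu/\omega$ corrections [16,17] are a separate effect. They can be as large as the residual (4.5), or larger by a logarithm of $E$, and must be included before that residual is used as a precision prediction.
- The non-logarithmic constants in (4.5) are sensitive to $\omega\sim\mu$, where the collinear approximation fails. The cutoff term $b$ reflects this.
- We have not evaluated (2.6) numerically at finite energy, nor computed the constant in (4.3).

Within this setting we have found that:

1. The DGLV spectrum has the closed form (3.6) for all separation distances and formation times, with the extension (3.12) to finite $x$. No formation time cut is needed.
2. The correction of [4,5] is cancelled by the two diagrams with emission between the exchanges, and color triviality holds to all orders in opacity.
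3. The remaining correction to the energy loss is bounded in $E$ and has the limit (4.4). It does not produce the high energy gain predicted by (3.9).

# Appendix A: Useful Results

## A.1 The functions $H$ and $J$

Splitting the integral for $H_\nu$ at $t=z$ gives (3.2).

In $J$, the $\tau$ integral for $t<z$ is (3.2) with $z\to z-t$ and $\nu=\alpha$. For $t>z$ it is $\mu_1e^{-\mu_1(t-z)}/[2(\mu_1-i\alpha)]$. The $t$ integral then gives

$$
e^{-i\sigma z}J=\frac{\mu_1^3\,[1-e^{-(\mu_1+i\sigma-i\alpha)z}]}{2(\mu_1^2+\alpha^2)(\mu_1+i\sigma-i\alpha)}-\frac{\mu_1^2\,[1-e^{-(2\mu_1+i\sigma)z}]}{4(\mu_1+i\alpha)(2\mu_1+i\sigma)}+\frac{\mu_1^2}{4(\mu_1-i\alpha)(2\mu_1-i\sigma)},
$$

which rearranges to (3.3).

Adding the two orderings of a product of single integrals gives

$$
J(\alpha,\sigma)+J(\sigma-\alpha,\sigma)=H_\alpha H_{\sigma-\alpha},\qquad 2\,\mathrm{Re}\,J(\alpha,0)=|H_\alpha|^2. \tag{A.1}
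$$

From the definitions, $|H|\le1$, $|J|\le\frac12$ and $|\partial_\nu H_\nu|\le z+1/\mu_1$. Since $|h'|=\mu_1h$, one integration by parts in $t$ gives

$$
|H_\nu|\le\frac{3\mu_1}{2|\nu|},\qquad|J(\alpha,\sigma)|\le\frac{5\mu_1}{2|\sigma|},\qquad|\partial_\alpha J(\alpha,\sigma)|\le\frac{5(1+\mu_1z)}{2|\sigma|}. \tag{A.2}
$$

## A.2 A transverse integral

In the appendices $k,p,q$ denote magnitudes, and $\lesssim$ means "at most a constant times". Set

$$
A=k^2+\chi^2,\qquad B=p^2+\chi^2,\qquad Q^2=q^2+\chi^2,\qquad\Lambda=1+\ln(1+q^2/m_g^2).
$$

Direct expansion gives

$$
\mathbf D^2=\frac{q^2}{AB}-\chi^2\Big(\frac1A-\frac1B\Big)^2\le\frac{q^2}{AB}.
$$

We claim that for $\theta=0$ or $\frac14$,

$$
\int d^2\mathbf k\;|\mathbf D|\,(|\mathbf f_k|+|\mathbf f_p|)\,(A+B)^\theta\lesssim\Lambda\,Q^{2\theta}. \tag{A.3}
$$

By the symmetry $k\leftrightarrow p$ it suffices to integrate $q(A+B)^\theta/(A\sqrt B)$. For $k>2Q$ this is $\lesssim qk^{2\theta-3}$, which contributes $\lesssim Q^{2\theta}$.

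For $k<2Q$ we have $(A+B)^\theta\lesssim Q^{2\theta}$. Where $p>q/2$, the remaining factor is at most $2/A$ and its integral is $\lesssim\Lambda$. Where $p<q/2$, it is at most $4/(qp)$ and its integral is at most $4\pi$. This proves (A.3).

# Appendix B: Detailed calculation of Amplitudes

## B.1 The diagrams

In the interaction picture, (2.5) gives three rules.

- An exchange at $s$ gives $-ih(s-z)$ and the generator of the struck line. On the gluon line this replaces $c$ by $[c,a]$.
- A gluon whose momentum changes from $\mathbf r$ to $\mathbf r'$ at $s$ acquires the phase $e^{i(\Omega_{r'}-\Omega_r)s}$.
- Emission of momentum $\mathbf r$ between $s_1$ and $s_2$ gives $-i\int_{s_1}^{s_2}ds\,\Omega_r\mathbf f_re^{i\Omega_rs}=\mathbf f_r(e^{i\Omega_rs_1}-e^{i\Omega_rs_2})$. The second term is absent if $s_2=\infty$.

The table lists every ordering. "Parent" and "gluon" name the line that is struck, and $s=t+\tau$.

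| Diagram | Order of events | Color | Integrand without the factors $-ih$ |
|---|---|---|---|
| 1,1,0 | parent, emission | $ca$ | $\mathbf f_ke^{i\Omega t}$ |
| 1,0,0 | emission, parent | $ac$ | $\mathbf f_k(1-e^{i\Omega t})$ |
| 1,0,1 | emission, gluon | $[c,a]$ | $\mathbf f_p(1-e^{i\Omega_pt})e^{i\delta t}$ |
| 2,2,0 | parent, parent, emission | $caa$ | $\mathbf f_ke^{i\Omega s}$ |
| 2,1,0 | parent, emission, parent | $aca$ | $\mathbf f_k(e^{i\Omega t}-e^{i\Omega s})$ |
| 2,0,0 | emission, parent, parent | $aac$ | $\mathbf f_k(1-e^{i\Omega t})$ |
| 2,1,1 | parent, emission, gluon | $[c,a]a$ | $\mathbf f_p(e^{i\Omega_pt}-e^{i\Omega_ps})e^{i\delta s}$ |
| 2,0,1 | emission, gluon, parent | $a[c,a]$ | $\mathbf f_p(1-e^{i\Omega_pt})e^{i\delta t}$ |
| 2,0,2 | emission, parent, gluon | $a[c,a]$ | $\mathbf f_p(1-e^{i\Omega_pt})e^{i\delta s}$ |
| 2,0,3 | emission, gluon, gluon | $[[c,a],a]$ | $\mathbf f_k(1-e^{i\Omega t})e^{i\delta\tau}$ |

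Using $\Omega_p+\delta=\Omega$ and (3.1) gives (3.4) and (3.5).

The two diagrams in (3.10) can also be checked in momentum space. With $\hat h(q^z)=\mu_1^2/[(q^z)^2+\mu_1^2]$,

$$
J(\alpha,\sigma)=\int\frac{dq_1^z\,dq_2^z}{(2\pi)^2}\,\hat h(q_1^z)\,\hat h(q_2^z)\,e^{-i(q_1^z+q_2^z)z}\,\frac{i}{q_1^z+q_2^z+\sigma+i0}\;\frac{i}{q_2^z+\alpha+i0}.
$$

By (2.3), $\mathcal M_{2,1,0}$ has the denominators $(q_1^z+q_2^z+\Omega)(q_2^z+\Omega)\,q_2^z$. In $\mathcal M_{2,1,1}$ the last factor is $q_2^z+\delta$. Partial fractions in $q_2^z$ give the differences of $J$ in (3.5).

## B.2 The sum

Let $\mathbf X=\mathbf DH_\Omega+\mathbf f_pH_\delta$. Then $i\mathcal M_1=[c,a]\,\mathbf X+ac\,\mathbf f_kH_0$. By (2.2), its contribution to $S$ is

$$
|\mathbf X|^2-H_0\,\mathbf f_k\cdot\mathrm{Re}\,\mathbf X+\frac{C_R}{C_A}\mathbf f_k^2H_0^2. \tag{B.1}
$$

For the double Born terms, use $[c,a]a=-a[c,a]=\frac12C_Ac$ and $[[c,a],a]=C_Ac$. Equation (A.1) gives

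$$
J(0,0)=\tfrac12H_0^2,\qquad J(0,\delta)+J(\delta,\delta)=H_0H_\delta,\qquad J(0,\Omega)=H_0H_\Omega-J(\Omega,\Omega).
$$

The sum of (3.5) is therefore

$$
-\mathcal M_2=c\left\{\tfrac12C_R\,\mathbf f_kH_0^2+C_A\Big(\mathbf f_kJ(\delta,0)-\mathbf D\,[J(\delta,\Omega)-J(\Omega,\Omega)]-\tfrac12H_0\mathbf X\Big)\right\}.
$$

Its contribution to $S$ is

$$
-\frac{C_R}{C_A}\mathbf f_k^2H_0^2-\mathbf f_k^2|H_\delta|^2+2\,\mathbf f_k\cdot\mathbf D\,\mathrm{Re}[J(\delta,\Omega)-J(\Omega,\Omega)]+H_0\,\mathbf f_k\cdot\mathrm{Re}\,\mathbf X. \tag{B.2}
$$

Adding (B.1) and (B.2) gives (3.6).

## B.3 Finite $x$

We neglect the recoil of the pair as a whole. Its phase $q^2/2E$ per unit length amounts to less than $q/2E$ across the range $1/\mu_1$ of the potential.

Factor out the Wilson line of the total color charge $T_1+T_2$, as in the derivation of (3.11). The emission vertex conserves color and is unchanged. The interaction becomes

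$$
\psi(\mathbf k)\mapsto\sum_iT_i^b\,W_{ab}\int\frac{d^2\mathbf q}{(2\pi)^2}\mathcal A^a(\mathbf q,s)\,[\psi(\mathbf k-\mathbf u_i)-\psi(\mathbf k)].
$$

At first order in opacity we may set $W=1$. The term linear in the field contains a structure constant, which vanishes when contracted with the symmetric target trace.

The vacuum solution is $\mathbf f_r(e^{-i\Omega_rt}-1)$. Multiplying it by $h(t-z)e^{i\Omega_kt}$ and integrating gives $\mathbf Y(r)$, so one interaction yields $-i\sum_iT_i^a\mathbf X_i$.

For two interactions, propagation with momentum $\mathbf r$ between them supplies $e^{-i\Omega_r\tau}$, and the integral is $\mathbf P(r,r')$. The four combinations of shifts yield $-\sum_{ij}T_i\cdot T_j\,\mathbf Z_{ij}$. Color conservation gives $T_i\cdot T_j=C_{ij}$, and (3.12) follows.

# Appendix C: Detailed calculation of the Energy Loss

## C.1 Integration over the gluon momentum

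Expanding (3.6),

$$
S=(\mathbf f_p^2-\mathbf f_k^2)|H_\delta|^2+\mathbf D^2|H_\Omega|^2+2\,\mathbf D\cdot\mathbf f_p\,\mathrm{Re}(H_\Omega H_{-\delta})+2\,\mathbf D\cdot\mathbf f_k\,\mathrm{Re}[J(\delta,\Omega)-J(\Omega,\Omega)]. \tag{C.1}
$$

Each term is absolutely integrable over $\mathbf k$ by (A.3).

The reflection $\mathbf k\to\mathbf q-\mathbf k$ exchanges $\mathbf f_k\leftrightarrow-\mathbf f_p$ and $\Omega_k\leftrightarrow\Omega_p$, and leaves $\mathbf D$ fixed. The first term of (C.1) is odd under it and integrates to zero.

In the third term, (A.1) gives $H_\Omega H_{-\delta}=J(\Omega_k,\Omega_p)+J(-\delta,\Omega_p)$. After reflection, the piece containing $J(-\delta,\Omega_p)$ cancels the term containing $J(\delta,\Omega)$. What remains is

$$
I\equiv\int\frac{d^2\mathbf k}\pi S=2\int_0^\infty dt\int_0^\infty d\tau\,h(t-z)h(t+\tau-z)\,G(\tau,t), \tag{C.2}
$$

where $G=\mathrm{Re}\,\Phi(1/2\omega)$ and

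$$
\Phi(y)=\int\frac{d^2\mathbf k}\pi\,e^{iyA\tau}\,\mathbf D\cdot\big[\mathbf f_k(1-e^{iyAt})-\mathbf f_p(1-e^{iyBt})\big]. \tag{C.3}
$$

The same reflection applied to (2.7) gives $I_{\rm DGLV}=G(0,z)$.

By (A.3), $\Phi$ is bounded and continuous for $\mathrm{Im}\,y\ge0$ and analytic for $\mathrm{Im}\,y>0$. Its real part is even on the real axis.

## C.2 Expansion at large gluon energy

We show that for $\mathrm{Im}\,y\ge0$,

$$
\big|\Phi(y)+2iy\,q^2\,l\big|\lesssim\big(|y|(t+\tau)Q^2\big)^{3/2},\qquad l=t-\frac\tau2\ln\Big(1+\frac t\tau\Big), \tag{C.4}
$$

with an absolute constant. By continuity it suffices to take $\mathrm{Im}\,y>0$.

Write $\mathbf f_k(1-e^{iyAt})=-iy\,\mathbf k\int_0^tdv\,e^{iyAv}$, and similarly for $\mathbf p$. Set

$$
\zeta=-iy(\tau+v),\qquad\xi=\frac v{\tau+v},\qquad\bar\xi=1-\xi.
$$

Then $\Phi=-iy\int_0^tdv\,F$, where

$$
F=e^{-\zeta\chi^2}\int\frac{d^2\mathbf k}\pi\,\mathbf D\cdot\Big[\mathbf k\,e^{-\zeta k^2}-\mathbf p\,e^{-\zeta(\mathbf k-\xi\mathbf q)^2-\zeta\xi\bar\xi q^2}\Big].
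$$

Now $\nabla\cdot\mathbf f_k=2\pi n(k)$, where $n=\chi^2/(\pi A^2)$ has unit integral. Define

$$
\mathcal N(r)=\int d^2\mathbf k\,n(k)\,e^{-\zeta(\mathbf k-\mathbf r)^2},
$$

and let $\bar{\mathcal N}(r)$ be its average over the disc of radius $r$. Integration by parts and Gauss's theorem give, respectively,

$$
\int\frac{d^2\mathbf k}\pi\,\mathbf f_k\cdot(\mathbf k-\mathbf r)\,e^{-\zeta(\mathbf k-\mathbf r)^2}=\frac{\mathcal N(r)}\zeta,\qquad
\int\frac{d^2\mathbf k}\pi\,\mathbf f_k\,e^{-\zeta(\mathbf k-\mathbf r)^2}=\mathbf r\,\bar{\mathcal N}(r).
$$

Using $\mathbf p=(\mathbf k-\xi\mathbf q)-\bar\xi\mathbf q$, we obtain

$$
\begin{aligned}
F={}&e^{-\zeta\chi^2}\,\frac{\mathcal N(0)-\mathcal N(q)}\zeta\\
&-e^{-\zeta(\chi^2+\xi\bar\xi q^2)}\left\{\frac{\mathcal N(\xi q)-\mathcal N(\bar\xi q)}\zeta-\bar\xi q^2\big[\xi\bar{\mathcal N}(\xi q)+\bar\xi\bar{\mathcal N}(\bar\xi q)\big]\right\}.
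\end{aligned}\tag{C.5}
$$

For $\mathrm{Re}\,w,\mathrm{Re}\,w'\ge0$, Taylor's theorem and $|e^{-w}|\le1$ give

$$
|e^{-w}-1|\le|2w|^{1/2},\qquad|e^{-w'}-e^{-w}+(w'-w)e^{-w}|\le|w'-w|^{3/2}.
$$

Apply the first inequality to $\zeta(\mathbf k-\mathbf r)^2$, and the second to $w=\zeta k^2$, $w'=\zeta(\mathbf k-\mathbf r)^2$. The moments $\int d^2\mathbf k\,n\,k^j$ are finite multiples of $\chi^j$ for $0\le j<2$, and the term linear in $\mathbf k\cdot\mathbf r$ integrates to zero. Hence, for $r\le q$,

$$
\mathcal N(r)=1+O(|\zeta|^{1/2}Q),\qquad\mathcal N(r)-\mathcal N(0)=-\zeta r^2+O(|\zeta|^{3/2}Q^3).
$$

Substituting in (C.5), the leading terms are $q^2-q^2(\bar\xi^2-\xi^2-\bar\xi)=q^2(1+\xi)$, so

$$
F=q^2(1+\xi)+O(|\zeta|^{1/2}Q^3).
$$

Since $\int_0^t(1+\xi)\,dv=2l$, this proves (C.4).

## C.3 The sum rule

For real $y$ the linear term in (C.4) is imaginary, so $\mathrm{Re}\,\Phi/y^2$ is absolutely integrable. The Poisson formula for a bounded harmonic function gives

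$$
\frac{\mathrm{Re}\,\Phi(i\eta)}\eta=\frac2\pi\int_0^\infty dy\,\frac{\mathrm{Re}\,\Phi(y)}{y^2+\eta^2}.
$$

As $\eta\to0$ the left side tends to $2q^2l$ by (C.4). With $y=1/2\omega$,

$$
\int_0^\infty d\omega\,G(\tau,t)=\frac12\int_0^\infty\frac{dy}{y^2}\,\mathrm{Re}\,\Phi=\frac\pi2\,q^2\,l.
$$

Equations (A.3) and (C.4) also give $\int d\omega\,|G|\lesssim\Lambda Q^2(t+\tau)$. We may therefore exchange the integrals in (C.2), which proves (4.1). Setting $\tau=0$, $t=z$ gives the DGLV value.

## C.4 The uniform bound without a cut on $k$

From now on constants may depend on $m_g/\mu$ and $M/\mu$, so that $Q\lesssim\mu_1$ for all $0\le x\le1$.

Apply $|e^{i\phi}-e^{i\phi'}|\lesssim|\phi-\phi'|^{1/4}$ to each phase in (C.3) and use (A.3):

$$
|G(\tau,t)-G(0,z)|\lesssim\Lambda\left[\frac{\mu_1^2(\tau+|t-z|)}\omega\right]^{1/4}.
$$

Extend the $t$ integral in (C.2) to negative $t$, using $G(\tau,\max(t,0))$. This adds nothing because $G(\tau,0)=0$. The weight is now a probability density, under which $\tau+|t-z|$ has mean $\lesssim1/\mu_1$.

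Combining this estimate with (C.4), and writing $Z=z+1/\mu$,

$$
|I-I_{\rm DGLV}|\lesssim\Lambda\,\min\left\{\Big(\frac{\mu_1}\omega\Big)^{1/4},\ \Big(\frac{\mu_1^2Z}\omega\Big)^{3/2}\right\}. \tag{C.6}
$$

The right side does not depend on $E$. Its integral over all $\omega>0$ is $\frac{10}3\Lambda\,\mu_1^{19/10}Z^{9/10}$. Integrating this against $dq^2\,\mu^2/\mu_1^4$ gives $\lesssim\mu(1+\mu z)^{9/10}$, and averaging over $z$ gives (4.3).

At fixed $\omega$, $\chi\to m_g$ as $E\to\infty$, while the upper limits on $\omega$ and $q$ tend to infinity. Dominated convergence and (4.1) give (4.4) with $b=0$.

## C.5 The cut on $k$

A cut at $k=K$ subtracts

$$
\mathcal T=\int_{k>K}\frac{d^2\mathbf k}\pi\,(S-S_{\rm DGLV}).
$$

By (A.3), $|\mathcal T|\lesssim\Lambda$ for every $K$. For $K\ge2\mu_1$ we show that

$$
|\mathcal T|\lesssim\min\left\{\frac{\mu_1}K,\ \ \frac{\mu_1^2}{K^2}\Big(1+\frac\omega K\Big),\ \ \frac{\mu_1^2}{K^2}(1+\mu_1z)\right\}. \tag{C.7}
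$$

In this region $|\mathbf f_k|,|\mathbf f_p|\lesssim1/k$ and $|\mathbf D|\lesssim q/k^2$, which gives the first bound. Second differences of $\mathbf f$ with step $\mathbf q$ are $\lesssim q^2/k^3$. Write (C.1) as

$$
S=(\mathbf f_p^2-\mathbf f_k^2)|H_\delta|^2+2\,\mathbf f_k\cdot\mathbf D\;\Theta+O(\mathbf D^2),\qquad\Theta=\mathrm{Re}\,[H_\Omega H_{-\delta}+J(\delta,\Omega)-J(\Omega,\Omega)].
$$

There are four contributions to $\mathcal T$.

- The $O(\mathbf D^2)$ terms give $\lesssim q^2/K^2$.
- The first term is odd under $\mathbf k\to\mathbf q-\mathbf k$, so only the crescent $k>K>p$ contributes. Its area is $\lesssim qK$, giving $\lesssim q^2/K^2$.
- In $S_{\rm DGLV}$ we replace the domain by $p>K$ at the same cost. Averaging over $\mathbf p\to-\mathbf p$ turns $\mathbf D$ into a second difference, again giving $\lesssim q^2/K^2$.
- By (A.2), $|\Theta|\lesssim\mu_1\omega/k^2$. The $\Theta$ term thus gives $\lesssim q\mu_1\omega/K^3$, which completes the second bound.

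For the third bound, average the $\Theta$ term over $\mathbf k\to-\mathbf k$ instead. The even part of $\mathbf f_k\cdot\mathbf D$ is $\lesssim q^2/k^4$, and $|\Theta|\le2$. The odd part is $\lesssim q/k^3$ and multiplies the change in $\Theta$. Under this reflection $\delta$ changes by at most $2kq/\omega$, and (A.2) gives $|\partial_\delta\Theta|\lesssim(1+\mu_1z)\,\omega/k^2$. The averaged integrand is therefore $\lesssim(1+\mu_1z)q^2/k^4$, which proves (C.7).

Now take $K=2\omega(E-\omega)/E$.

**For $\omega<E/2$** we have $\omega\le K\le2\omega$. Then $|\mathcal T|\lesssim\Lambda$ for $\omega<2\mu_1$, and $|\mathcal T|\lesssim\mu_1^2/\omega^2$ otherwise. This majorant is independent of $E$ and $z$. Its $\omega$ integral is $\lesssim\mu_1\Lambda$, whose $q$ average is $\lesssim\mu$. As $E\to\infty$, $K\to2\omega$, so this part converges to a limit bounded uniformly in $L$. That limit defines $b$.

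**For $\omega>E/2$** put $\omega'=E-\omega$, so that $\omega'\le K\le2\omega'$. The bound $\Lambda$ and the first and third bounds of (C.7) give an $E$-independent majorant, with $\omega'$ integral $\lesssim\mu_1[\Lambda+\ln(2+\mu_1z)]$. Its $q$ average is $\lesssim\mu\ln(2+\mu z)$, which is consistent with (4.3).

At fixed $\omega'$ and $\mathbf k$, all frequencies vanish as $E\to\infty$, and so do $S$ and $S_{\rm DGLV}$. By dominated convergence this part tends to zero. This completes the proof of (4.3) and (4.4).

## C.6 Large and small path lengths

By scaling, $\ell(z)-z=g(\mu_1z)/\mu_1$ for a continuous function $g$. Work in units $\mu_1=1$.

As $z\to\infty$ the restriction $t>0$ in (4.2) has an exponentially small effect. The separation $\tau$ then has density $\frac12(1+\tau)e^{-\tau}$, so

$$
\langle\tau\rangle=\tfrac32,\qquad\langle\tau\ln\tau\rangle=2-\tfrac32\gamma_E,\qquad\langle t\rangle=z-\tfrac12\langle\tau\rangle.
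$$

Inserting these in (4.2),

$$
g(u)=-\tfrac34\big(\ln u+\gamma_E-\tfrac13\big)+o(1),\qquad u\to\infty.
$$

The remainder is bounded for $u\ge1$ and only logarithmic as $u\to0$, so it vanishes after the $q$ and $z$ averages as $\mu L\to\infty$. We need the integrals

$$
\int_0^\infty dq^2\,\frac{\mu^2q^2}{\mu_1^5}=\frac43\mu,\qquad\int_0^\infty dq^2\,\frac{\mu^2q^2}{\mu_1^5}\ln\frac{\mu_1}\mu=\frac{16}9\mu.
$$

They turn the $q$ integral in (4.4) into $-\mu(\ln\mu z+\gamma_E+1)$. The mean of $\ln z$ is $\ln L-1$ for the brick and $\ln(L/2)-\gamma_E$ for the exponential profile. This gives the large $L$ results.

At $z=0$, the substitution $t=v\tau$ in (4.2) gives

$$
g(0)=\frac18-\frac12\int_0^\infty dv\,\frac{\ln(1+v)}{(1+2v)^3}=\frac18-\frac{1-\ln2}8=\frac{\ln2}8.
$$

Since $|g(u)|\lesssim\ln(2+u)$, dominated convergence shows that the integral in (4.4) tends to $\frac43\mu\,g(0)=\frac16\mu\ln2$ as $\mu L\to0$. This completes (4.5).
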